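\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Proj}{Proj}

\title[Hypersurfaces with isomorphic complements]
{A short construction of projective hypersurfaces with isomorphic complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blanc, Poloni and Van Santen showed that $\PP^n$ contains non-isomorphic
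irreducible hypersurfaces of degree $d$ with isomorphic complements, provided
that $d,n\ge 3$, that $(d,n)\neq(3,3)$ and that $d$ is invertible in the ground
field. We give a short and elementary proof, based on one family of examples and
on the composition of two triangular automorphisms. The same proof settles the
case $(d,n)=(3,3)$, which they left open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\kk$ be a field. An irreducible form $f$ of degree $d$ in $n+1$ variables
divides $\PP^n$ into the hypersurface $V(f)$ and the affine variety
\[
  \PP^n_f=\PP^n\setminus V(f)\,.
\]
The complement problem asks whether the second piece determines the first: if $g$
is another irreducible form and $\PP^n_f\simeq\PP^n_g$, must $V(f)$ and $V(g)$ be
isomorphic?

For plane curves over an algebraically closed field, Blanc \cite{Bl} found a
counterexample of degree $39$, and Hemmig \cite{He} proved that the least degree
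of a counterexample is $8$. In dimension $n\ge3$, the first counterexamples are
due to Blanc, Poloni and Van Santen. Their main result \cite[Theorem~A]{BPS}
provides one whenever $d,n\ge 3$, $(d,n)\neq(3,3)$ and $\car(\kk)$ does not divide
$d$. We give a simpler proof of this result, in the following stronger form.

\begin{maintheorem}\label{Thm.Main}
Let $\kk$ be a field and let $d,n\ge3$ be integers, with $d$ odd if
$\car(\kk)=2$. Then, $\PP^n_\kk$ contains irreducible hypersurfaces $H,H'$ of
degree $d$ such that
\[
  \PP^n_\kk\setminus H\simeq\PP^n_\kk\setminus H'
  \quad\text{and}\quad H\not\simeq H'\,.
\]
\end{maintheorem}

The proof is completed in \S\ref{Subsec.Mult} and uses no result from the
literature. Its starting point is that $z+w$ divides $z^3+w^3$ and that $z-w$
divides $z^3-w^3$. Because of this, the two substitutions
\[
  z\mapsto z+x^{d-2}w^3 \quad\text{and}\quad w\mapsto w+x^{d-2}z^3\,,
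\]
performed one after the other, multiply $z+w$ and $z-w$ by units modulo
$x^{d-1}$. This yields the isomorphism between the complements. These units are
not constant along $z+w=0$, in the sense that their term in $x^{d-2}$ survives
there for a suitable product of the two linear forms. As a result, $H$ has
multiplicity at least $d-1$ along a divisor, whereas $H'$ does not.

Let us compare this with \cite{BPS}, which contains the only earlier proof that
we know of. Two families of examples are used there, one for $d\ge4$ and one for
$n\ge4$. For each of them, mutually inverse maps between cylinders are
constructed, and then descended to $\PP^n$ with Zariski's Main Theorem. The
hypersurfaces of the first family, which is the only one available for $n=3$, are
cones over two cuspidal curves with the same multiplicities. They are
distinguished by a reduction from the cones to the curves, followed by a
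computation in the local rings of the cusps \cite[Lemmas~3.6--3.8]{BPS}. Here,
all pairs $(d,n)$ are treated at once, the map is invertible by construction, the
descent consists in taking the part of degree zero of a graded ring, and the
study of cones and cusps is not needed.

Several ingredients come from earlier work. From \cite[\S2 and \S3]{BPS} we take
the general shape of the equations, the passage to the affine hypersurface $f=1$
with degrees counted modulo $d$, the factorisation in \eqref{Eq.Factor} below,
and the use of multiplicities as an invariant. Lifting an automorphism to an
affine modification, as we do by hand in \S\ref{Subsec.Iso}, is a technique of
Kaliman and Zaidenberg \cite[Proposition~2.1]{KZ}. Dubouloz, Moser-Jauslin and
Poloni applied it to the Koras--Russell cubic and to related threefolds
\cite{DMP1,DMP2}. In particular, \cite[Example~4.4]{DMP1} composes two triangular
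automorphisms, in the same way as we do, to get an automorphism of that cubic.
What is new here is the choice of the substitutions and of the equations.

For $d=n=3$, our examples give the following result, which is proved in
\S\ref{Sec.Cubic}. Its second part answers the question at the end of
\cite[\S5.2]{BPS} when $\car(\kk)\neq 2,3$.

\begin{maincor}\label{Cor.Cubic}
Let $\kk$ be an algebraically closed field.
\begin{enumerate}
\item There are two irreducible cubic surfaces in $\PP^3_\kk$, one normal and one
non-normal, whose complements are isomorphic.
\item If $\car(\kk)\neq2,3$, one may take $V(x^2y+z^3+xw^2)$ and $V(x^2y+z^3)$.
\end{enumerate}
\end{maincor}

\section{Regular functions on the complements}

From now on, $\kk$ is a field and $d,n\ge3$ are integers. We write
\[
  R=\kk[x,z,w,t_1,\ldots,t_{n-3}] \quad\text{and}\quad \PP^n=\Proj R[y]\,.
\]
Counting degrees modulo $d$, with all variables of degree $1$, turns $R[y]$ and
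$R[1/x]$ into $\ZZ/d\ZZ$-graded rings. The words ``form'' and ``homogeneous''
refer to the usual degree. The next lemma is standard.

\begin{lemma}\label{Lem.Ring}
Let $P\in R$ be a form of degree $d$ and let $h=x^{d-1}y+P$. The $\kk$-algebra
$\kk[\PP^n_h]$ is isomorphic to the part of degree $0$ of the $\ZZ/d\ZZ$-graded
subring
\[
  R\left[\frac{P-1}{x^{d-1}}\right]\subseteq R[1/x]\,.
\]
\end{lemma}

\begin{proof}
The ring $A=R[y]/(h-1)$ is $\ZZ/d\ZZ$-graded. The elements of $\kk[\PP^n_h]$ are
the fractions $a/h^m$, where $a$ is a form of degree $dm$. Sending $a/h^m$ to the
class of $a$ defines a homomorphism $\kk[\PP^n_h]\to A_0$. It is surjective, as
$A_0$ is spanned by the monomials of degree divisible by $d$. It is injective, as
no non-zero multiple of $h-1$ is homogeneous.

Since the prime element $x$ does not divide $h-1$, it is not a zero divisor in
$A$. Hence, $A$ embeds into $A[1/x]=R[1/x]$, and $y$ is sent to $(1-P)/x^{d-1}$.
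This element has degree $1$ modulo $d$, so the embedding respects the gradings.
\end{proof}

\section{Different hypersurfaces with the same complement}

We fix a sign $s\in\{1,-1\}$, to be chosen at the end, and define
\begin{align*}
  F&=(z+w)^{d-1}(z+sw)\,, & f&=x^{d-1}y+F\,,\\
  q&=(d-1+s)(z^2+w^2)-dzw\,, & g&=x^{d-1}y+F+x^{d-2}q\,.
\end{align*}
The forms $f$ and $g$ have degree $d$. They are irreducible over every extension
of $\kk$, since they have degree one in $y$, with leading coefficient $x^{d-1}$,
and are not divisible by $x$.

\subsection{An isomorphism given by two triangular automorphisms}
\label{Subsec.Iso}

\begin{proposition}\label{Prop.Iso}
The varieties $\PP^n_f$ and $\PP^n_g$ are isomorphic.
\end{proposition}

\begin{proof}
We write $\varepsilon=x^{d-2}$ and
\[
  u=\frac{F-1}{x^{d-1}}\,,\qquad v=\frac{F+\varepsilon q-1}{x^{d-1}}\,.
\]
Both varieties are affine, so by Lemma~\ref{Lem.Ring} it suffices to find a
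$\ZZ/d\ZZ$-graded $\kk$-automorphism of $R[1/x]$ that sends $R[u]$ onto $R[v]$.

Composing the triangular automorphisms $z\mapsto z+\varepsilon w^3$ and
$w\mapsto w+\varepsilon z^3$ of $R$, we obtain an automorphism $\alpha$ such that
\[
  \alpha(z)=z+\varepsilon w^3\,,\qquad
  \alpha(w)=w+\varepsilon(z+\varepsilon w^3)^3\,,
\]
and which fixes the other variables. It extends to $R[1/x]$, and it is
$\ZZ/d\ZZ$-graded because $\varepsilon w^3$ and $\varepsilon z^3$ have degree
$d+1$.

We compute in $R$ modulo $x^{d-1}$, where $\varepsilon^2\equiv0$ since $d\ge3$.
We have
\begin{align*}
  \alpha(z+w)&\equiv z+w+\varepsilon(w^3+z^3)
     =(z+w)\bigl(1+\varepsilon(z^2-zw+w^2)\bigr)\,,\\
  \alpha(z+sw)&\equiv z+sw+\varepsilon(w^3+sz^3)
     =(z+sw)\bigl(1+\varepsilon(sz^2-zw+sw^2)\bigr)\,.
\end{align*}
As $q=(d-1)(z^2-zw+w^2)+(sz^2-zw+sw^2)$, this gives
$\alpha(F)\equiv(1+\varepsilon q)F$, and therefore
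\begin{equation}\label{Eq.Factor}
  \alpha(F-1)\equiv(1+\varepsilon q)F-1
  \equiv(1+\varepsilon q)(F+\varepsilon q-1)\pmod{x^{d-1}}\,.
\end{equation}
Dividing by $x^{d-1}$, we find $\alpha(u)\in(1+\varepsilon q)v+R$. Hence,
$\alpha$ sends $R[u]$ onto $R[(1+\varepsilon q)v]$. This last ring is equal to
$R[v]$, because
\[
  v=(1-\varepsilon q)\cdot(1+\varepsilon q)v+q^2\cdot\varepsilon^2v
  \quad\text{and}\quad \varepsilon^2v\in R\,. \qedhere
\]
\end{proof}

\subsection{Points of high multiplicity}\label{Subsec.Mult}

Over an algebraically closed field, the multiplicity $\mult_p(H)$ of a
hypersurface $H\subseteq\PP^n$ at a closed point $p\in H$ is the order of
vanishing of its equation at $p$. Isomorphisms between hypersurfaces of $\PP^n$
preserve multiplicities: indeed, $\mult_p(H)\ge m$ holds exactly when
$\OO_{H,p}/\mm_{H,p}^m$ has the same dimension $\binom{n+m-1}{n}$ as
$\OO_{\PP^n,p}/\mm_{\PP^n,p}^m$.

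\begin{proposition}\label{Prop.NonIso}
If $3d-2+2s\neq0$ in $\kk$, then $V(f)$ and $V(g)$ are not isomorphic.
\end{proposition}

\begin{proof}
We may extend scalars and suppose $\kk$ algebraically closed. Since $f$ belongs
to the ideal $(x,z+w)^{d-1}$, the hypersurface $V(f)$ has multiplicity at least
$d-1$ at each point of the linear subspace $L=V(x,z+w)$, of dimension $n-2$. It
is thus enough to prove that each point $p$ of multiplicity at least $d-1$ on
$V(g)$ lies in $V(x,z,w)$, which has dimension $n-3$.

As $d-1\ge2$, the form $g$ and its partial derivatives vanish at $p$. From
$\partial g/\partial y=x^{d-1}$ we get $x=0$ at $p$. Since $x$ divides $g-F$,
both $F$ and $\partial F/\partial z$ then vanish at $p$. This forces $z+w=0$ at
$p$, for otherwise we would have $z+sw=0$ and
$\partial F/\partial z=(z+w)^{d-1}\neq0$ there. Hence, $p\in L$.

Now $f$ and $g$ both vanish to order at least $d-1$ at $p$, and so does their
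difference $x^{d-2}q$. Therefore, $q$ vanishes at $p$. On $L$ we have $w=-z$ and
$q=(3d-2+2s)z^2$, so $p\in V(x,z,w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.Main}]
The integer $3d-2+2s$ is equal to $3d$ for $s=1$ and to $3d-4$ for $s=-1$. If
both were zero in $\kk$, then $\car(\kk)$ would be $2$ and $d$ would be even. We
can thus choose $s$ such that $3d-2+2s\neq0$ in $\kk$. By
Propositions~\ref{Prop.Iso} and~\ref{Prop.NonIso}, the irreducible hypersurfaces
$H=V(f)$ and $H'=V(g)$ have the required properties.
\end{proof}

\begin{remark}
For $n\ge4$, the condition on the characteristic can be dropped altogether, by
taking instead $F=t_1^{d-1}(z+w)$ and $q=z^2-zw+w^2$. We still have
$\alpha(F)\equiv(1+\varepsilon q)F$, so the complements are isomorphic as before.
The hypersurface $V(f)$ has multiplicity at least $d-1$ along $V(x,t_1)$. As
$\partial F/\partial z=t_1^{d-1}$, the proof of Proposition~\ref{Prop.NonIso}
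shows that the points of $V(g)$ with this property lie in $V(x,t_1,q)$, which has
smaller dimension. The only case with $d,n\ge3$ that we do not treat is thus that
of surfaces of even degree in characteristic $2$, which is also excluded in
\cite[Theorem~A]{BPS}.
\end{remark}

\section{Cubic surfaces}\label{Sec.Cubic}

In this section, $\kk$ is algebraically closed and $d=n=3$. We use Serre's
criterion, by which an irreducible surface in $\PP^3$ is normal exactly when it
has finitely many singular points \cite[Ch.~II, Proposition~8.23]{Ha}.

\begin{proof}[Proof of Corollary~\ref{Cor.Cubic}]
(1): We choose $s$ as in the proof of Theorem~\ref{Thm.Main}. The points of
multiplicity at least $d-1=2$ are now the singular points. By the proof of
Proposition~\ref{Prop.NonIso}, the surface $V(f)$ is singular along a line, while
$V(g)$ has at most one singular point. Hence, $V(g)$ is normal and $V(f)$ is not.

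(2): Here we may take $s=1$, so that
\[
  f=x^2y+(z+w)^3 \quad\text{and}\quad
  g=f+\tfrac34\,x(z+w)^2+\tfrac94\,x(z-w)^2\,.
\]
The surface $V(f)$ is projectively equivalent to $V(x^2y+z^3)$. Moreover, $x$ and
\[
  Y=y-\tfrac{3}{16}(z+w)-\tfrac{1}{64}\,x\,,\qquad
  Z=z+w+\tfrac14\,x\,,\qquad W=\tfrac32(z-w)
\]
are homogeneous coordinates on $\PP^3$, in which $g=x^2Y+Z^3+xW^2$.
\end{proof}

\end{document}
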